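\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\qin}{q_{\mathit{in}}}
\newcommand{\go}{\mathit{go}}
\newcommand{\pspace}{\textsc{PSpace}}
\newcommand{\expspace}{\textsc{ExpSpace}}
\newcommand{\SCover}{\textsc{StateCover}}
\newcommand{\CCover}{\textsc{ConfCover}}
\newcommand{\SBound}{\textsc{StateBound}}
\newcommand{\OCover}{\texorpdfstring{$\omega$}{omega}-\textsc{ConfCover}}
\newcommand{\RCover}{\textsc{RepCover}}
\newcommand{\problem}[3]{\begin{center}\fbox{\begin{tabular}{rp{11cm}}
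\multicolumn{2}{l}{#1}\\\hline
\textbf{Input:}&#2\\ \textbf{Question:}&#3\end{tabular}}\end{center}}

\title{Coverability Sets and Repeated Coverability\\ of Wait-Only Non-Blocking Broadcast Protocols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a Wait-Only protocol, identical finite-state processes communicate by broadcast and by non-blocking rendez-vous, and no state can both send and receive. Guillou, Sangnier and Sznajder proved that covering a state is P-complete and that covering a configuration is \pspace-complete. We show that both bounds still hold when the target may ask for arbitrarily many processes in a state, and we compute the whole set of coverable configurations. The numbers needed to describe this set are exponential for broadcast protocols and doubly exponential in general, and both growth rates occur. We lower the number of processes needed to cover a configuration of size $K$ from exponential to quadratic in $K$, which is optimal. We then settle repeated coverability, which these authors left open. It is NP-complete with rendez-vous only, \pspace-complete with broadcasts only, and undecidable with both.
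\end{abstract}

\section{Introduction}

A parameterized network consists of an unknown number of copies of one finite-state protocol. How hard it is to verify depends on how the copies communicate. With blocking rendez-vous, German and Sistla~\cite{GS92} obtained polynomial-time algorithms for safety and liveness. With broadcasts~\cite{EN98}, coverability is decidable but Ackermann-hard, and repeated coverability is undecidable~\cite{EFM99,SS13}. For the closely related Petri nets with transfer arcs, one cannot even decide whether a given place is bounded~\cite{DFS98}.

Java threads motivate a third mechanism, the non-blocking rendez-vous, in which a message is received by one process if possible and is lost otherwise~\cite{DRB02}. Since a suspended thread takes no action, Guillou, Sangnier and Sznajder~\cite{GSS23} introduced \emph{Wait-Only} protocols, in which each state either sends or receives. In~\cite{GSS24} they proved that, for Wait-Only protocols with both mechanisms, state coverability is P-complete and configuration coverability is \pspace-complete. They also showed that a coverable configuration of size $K$ can be covered with $K+4^n n^K$ processes, where $n$ is the number of states.

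Two groups of questions remain open in~\cite{GSS24}. The first concerns the set of all coverable configurations. It is computed there only for protocols without broadcasts. In the presence of broadcasts, no test is given for whether a state can hold arbitrarily many processes, and the authors point out that no bound is known on how many it can hold otherwise. The second concerns liveness. For Wait-Only protocols with broadcasts only, repeated coverability is \pspace-hard and in \expspace~\cite{GSS25}. The conclusion of~\cite{GSS24} asks for its exact complexity, and whether it is decidable when both mechanisms are allowed.

\paragraph{Our contributions.}
We answer both groups of questions. We first extend the two main theorems of~\cite{GSS24} to targets with the entry $\omega$, meaning ``arbitrarily many''. For one state the problem remains P-complete, and a bounded state holds at most $(20n^2)^n$ processes. For a configuration it remains \pspace-complete. We then show that, beyond a computable threshold, any entry of a coverable configuration can be replaced by $\omega$. This gives a finite description of all coverable configurations. The threshold is exponential for broadcast protocols and doubly exponential in general, with lower bounds of the same kind. We also show that $K^2\cdot2^{O(n^2)}$ processes suffice to cover a coverable configuration of size $K$, and that the factor $K^2$ is necessary.

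We then classify repeated coverability. It is \pspace-complete for broadcast protocols, NP-complete for rendez-vous protocols, and undecidable for general Wait-Only protocols.

Most of these results come from one observation. Once senders are in unlimited supply, a rendez-vous turns one waiting process into two, and a broadcast rewrites all waiting processes in parallel. The network therefore behaves like a tabled Lindenmayer system~\cite{RS80}. The unlimited supply is provided by the copypaste property of~\cite{GSS24}. Such systems generate indexed languages, whose downward closures are computable by a result of Zetzsche~\cite{Z15}. Mandel, Mascle and Zetzsche~\cite{MMZ26} recently gave a tight triply exponential construction of these closures. Our threshold uses the same technique as theirs, namely pumping idempotent factors found by Jecker's theorem~\cite{J21}, and is one exponential lower. For liveness, we borrow from~\cite{GS92} the description of cycles by balance equations, and from~\cite{GSS25} the idea of tagging a waiting process with its next action state.

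\paragraph{Organisation of the paper.}
Section~\ref{sec:model} defines the model and the problems, and Section~\ref{sec:prelim} translates executions into derivation trees. Sections~\ref{sec:bound} and~\ref{sec:omega} treat targets with $\omega$. Section~\ref{sec:set} gives the threshold and the cut-off. Sections~\ref{sec:rep-br}, \ref{sec:rep-rdv} and~\ref{sec:rep-undec} deal with repeated coverability.

\section{Model and verification problems}\label{sec:model}

We write multisets additively and identify an element with the corresponding singleton. Multisets are ordered pointwise by $\le$, and $|C|$ is the size of $C$.

\subsection{Networks of processes}

We use the model of~\cite{GSS24}.

\begin{definition}
A \emph{protocol} is a tuple $P=(Q,\Sigma,\qin,T)$ with finite sets $Q$ of states and $\Sigma$ of messages, an initial state $\qin\in Q$, and a set $T$ of transitions. A transition is a \emph{reception} $(p,?a,p')$ or a \emph{sending transition} $(q,!a,q')$ or $(q,!!a,q')$, where $a\in\Sigma$. A state with an outgoing reception is a \emph{waiting state}, and the others are \emph{action states}. The protocol is \emph{Wait-Only} if no sending transition leaves a waiting state.
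\end{definition}

All protocols in this paper are Wait-Only, and $\qin$ is an action state, since otherwise nothing can happen. We write $n=|Q|$, $Q_A$ for the action states, $Q_W$ for the waiting states, and $W_a$ for the states with an outgoing reception of $a$. A \emph{broadcast protocol} has no label $!a$, and a \emph{rendez-vous protocol} has no label $!!a$. An internal action is the sending of a message $\tau$ that no state receives. In our examples, $\bot$ is a state without outgoing transitions.

A \emph{configuration} is a multiset over $Q$, and it is \emph{initial} if it contains only $\qin$. In a step $C\xrightarrow{t}C'$, one process takes the sending transition $t=(q,\alpha,q')$, and the other processes react as follows.
\begin{itemize}
\item If $\alpha={!!a}$, each process in $W_a$ takes a reception of $a$ of its choice.
\item If $\alpha={!a}$ and $W_a$ is occupied, exactly one process in $W_a$ takes a reception of $a$. This is a \emph{rendez-vous step}.
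\item If $\alpha={!a}$ and $W_a$ is unoccupied, only the sender moves. This is a \emph{lost step}.
\end{itemize}
An \emph{execution} is a finite or infinite sequence of consecutive steps. A configuration $C$ is \emph{coverable} if some $C'\ge C$ is reachable from an initial configuration. The least size of such an initial configuration is the \emph{cut-off} of $C$.

\subsection{Verification problems}

The problems \SCover\ and \CCover\ of~\cite{GSS24} ask whether a given state, or a given configuration, is coverable. An \emph{$\omega$-configuration} is a map $C_f\colon Q\to\nat\cup\{\omega\}$. It is \emph{coverable} if every configuration $C\le C_f$ is. A state $r$ is \emph{bounded} if $\omega\cdot r$ is not coverable. We study three problems.

\problem{\SBound}{A protocol $P$ and a state $r$;}{Is $r$ bounded?}
\problem{\OCover}{A protocol $P$ and an $\omega$-configuration $C_f$, written in binary;}{Is $C_f$ coverable?}
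\problem{\RCover}{A protocol $P$ and a sending transition $t$;}{Does some infinite execution from an initial configuration fire $t$ infinitely often?}

In the last case we call $t$ \emph{repeatedly coverable}. The definition in~\cite{GSS25} asks that a single process fire $t$ infinitely often. This is equivalent, since an execution has finitely many processes.

An integer $\theta$ is a \emph{threshold} of $P$ if $C+\omega\cdot r$ is coverable whenever $C$ is coverable and $C(r)\ge\theta$.

\paragraph{Results.}
Table~\ref{tab:results} gives an overview. The first three entries of the rendez-vous column follow from~\cite{GSS23,GSS24}. The entries in bold are proved here, with the P-hardness and \pspace-hardness taken from~\cite{GSS24,GSS25}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
&Rendez-vous&Broadcast&Both\\\hline\hline
\SBound&P-complete&\textbf{P-complete}&\textbf{P-complete}\\\hline
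\OCover&P-complete&\textbf{PSpace-complete}&\textbf{PSpace-complete}\\\hline
Threshold&$2$&\textbf{exponential}&\textbf{doubly exponential}\\\hline
\RCover&\textbf{NP-complete}&\textbf{PSpace-complete}&\textbf{undecidable}\\\hline
\end{tabular}
\caption{Verification of Wait-Only protocols.}\label{tab:results}
\end{table}

\section{Preliminary properties}\label{sec:prelim}

\subsection{Copypaste and monotonicity}

We rely on the following known results.

\begin{proposition}[\cite{GSS24}]\label{prop:known}
\leavevmode
\begin{enumerate}
\item The set of coverable states is computable in polynomial time.
\item (Copypaste.) For every $N\ge1$, the configuration with $N$ processes in each coverable action state is coverable, and its cut-off is at most $Nn2^n$.
\item \SCover\ is P-hard for broadcast protocols and for rendez-vous protocols, even if the target is an action state.
\item \CCover\ is \pspace-hard for broadcast protocols, and in P for rendez-vous protocols.
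\end{enumerate}
\end{proposition}

A transition that involves an uncoverable state cannot be taken from any reachable configuration. Deleting these states and transitions therefore does not change the executions from initial configurations, and a target that involves them is trivial. In all upper bounds we thus assume that \emph{every state is coverable}.

\begin{lemma}\label{lem:mono}
If $C\xrightarrow{t}C'$ and $D\ge C$, then $D\xrightarrow{t}D'$ for some $D'\ge C'$. Consequently, $t$ is repeatedly coverable if it is fired infinitely often in an execution from a coverable configuration.
\end{lemma}
\begin{proof}
The processes of $C$ move as before. A broadcast is also received by the additional processes that can receive it. If the step was lost and now has a receiver, that receiver is an additional process. The second claim follows by induction along the execution.
\end{proof}

\subsection{From executions to derivation trees}

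Let $V=Q_W\cup\{\sigma\}$, where the new symbol $\sigma$ stands for the supply of senders. Note that $|V|\le n$. For a state $p$, let $[p]=p$ if $p\in Q_W$, and let $[p]$ be the empty multiset $0$ otherwise. A \emph{rule} has the form $x\to\beta$, where $x\in V$ and $\beta$ is a multiset over $V$ of size at most two. A \emph{table} is a set of rules. With each sending transition $t=(q,\alpha,q')$ we associate one or two tables.
\begin{itemize}
\item If $\alpha={!!a}$, the table $g_t$ contains $\sigma\to\sigma+[q']$, the rules $p\to p$ for $p\in Q_W\setminus W_a$, and the rules $p\to[p']$ for $(p,?a,p')\in T$.
\item If $\alpha={!a}$, the table $g_t$ contains $\sigma\to\sigma+[q']$ and the rules $p\to p$ for $p\in Q_W\setminus W_a$. A second table $h_t$ contains the rules $x\to x$ for $x\in V$, and the rules $p\to[p']+[q']$ for $(p,?a,p')\in T$.
\end{itemize}
In addition, every table contains $x\to0$ for all $x\in V$, and together with $x\to\beta$ it contains $x\to\beta'$ for all $\beta'\le\beta$.

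Let $w=g_1\cdots g_L$ be a word of tables. A \emph{derivation} over $w$ from $x$ is a $V$-labelled tree of depth at most $L$ whose root, at level $0$, has label $x$. For $1\le i\le L$, the label of each node of level $i-1$ and the labels of its children must form a rule of $g_i$. The nodes of level $L$ are \emph{final}. We write $x\Rightarrow_wY$ if some derivation has $Y$ as its multiset of final labels. A multiset $Y$ over $Q_W$ is \emph{derivable} if $\sigma\Rightarrow_wY'$ for some $w$ and some $Y'\ge Y$.

Since right-hand sides can be shrunk, the ancestors of any nonempty set of final nodes again form a derivation. We call this \emph{pruning}. (A node counts as its own ancestor and descendant.) It follows that
\[\mu(w)=\{(x,y)\in V\times V\mid x\Rightarrow_wy\}\]
defines a morphism from words of tables to relations on $V$, or equivalently to Boolean matrices.

For a multiset $C$, let $C_W$ be its restriction to $Q_W$.

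\begin{lemma}\label{lem:tables}
A configuration $C\ne0$ is coverable if and only if $C_W$ is derivable. If $C_W$ is derivable by a word of length $L$ with at most $K$ nodes per level, then the cut-off of $C$ is at most $(LK+|C|)n2^n$. For broadcast protocols it is at most $(L+|C|)n2^n$.
\end{lemma}
\begin{proof}
By induction along an execution, every reachable $D$ satisfies $\sigma\Rightarrow_w\sigma+D_W$ for some $w$. A broadcast or a lost step that fires $t$ is simulated by $g_t$. A rendez-vous step is simulated by $h_t$, where the receiver uses $p\to[p']+[q']$ and all other nodes use $x\to x$.

Conversely, take a derivation from $\sigma$. Each level has at most one node labelled $\sigma$. We build an execution in which, level after level, the other nodes are matched with distinct processes in the corresponding states.

To simulate $g_t$, fire $t$ once. The sender is matched with the new child of $\sigma$ in $Q_W$, if there is one. If $t$ is a broadcast, each matched process whose node has a child follows the rule of that node. If $t$ has label $!a$, the matched nodes that have a child lie outside $W_a$, so their processes do not move. To simulate $h_t$, fire $t$ once for each node whose rule comes from a reception, with the process of that node as the receiver.

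This takes $s\le LK$ steps, and $s=L$ for broadcast protocols. Each step removes only the sender from an action state. It therefore suffices to start with $s+|C|$ processes in every action state, which Proposition~\ref{prop:known}(2) allows.
\end{proof}

A \emph{lineage} is a path from the root to a final node. For $r\in Q_W$, an \emph{$r$-fork} is a node with two children that both have a final descendant labelled $r$.

\begin{lemma}\label{lem:heavy}
If a derivation has at least $2^j$ final nodes labelled $r$, then some lineage contains at least $j$ $r$-forks.
\end{lemma}
\begin{proof}
Starting at the root, always move to a child with the most final descendants labelled $r$. The number of these descendants changes only at $r$-forks, where it is at worst halved, and it ends at $1$.
\end{proof}

\section{\SBound\ for Wait-Only protocols is P-complete}\label{sec:bound}

\subsection{Upper bound}

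By Proposition~\ref{prop:known}(2), action states are unbounded, so we fix $r\in Q_W$. We reduce the problem to the ambiguity of a finite automaton. The \emph{degree of ambiguity} is the supremum, over all words, of the number of accepting runs. A state is \emph{useful} if it lies on an accepting run.

\begin{proposition}[Weber and Seidl~\cite{WS91}]\label{prop:ws}
A nondeterministic automaton has infinite degree of ambiguity if and only if there are distinct useful states $s,s'$ and a word that labels paths from $s$ to $s$, from $s$ to $s'$, and from $s'$ to $s'$. If it has $m$ states and finite degree, the degree is at most $5^{m/2}m^m$.
\end{proposition}

Fix an order on the right-hand side of each rule. A \emph{selection} of a table $g$ is a map $f$ that picks, for each $x\in V$, one rule $x\to f(x)$ of $g$. The automaton $\mathcal A_r$ has state set $V\times\{1,2\}$, and its letters are the selections of all tables. It moves from $(x,i)$ to $(y,j)$ on $f$ when $y$ is the $j$-th element of $f(x)$. The initial state is $(\sigma,1)$, and the accepting states are $(r,1)$ and $(r,2)$.

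\begin{lemma}\label{lem:amb}
The degree of ambiguity of $\mathcal A_r$ equals $\sup\{j\mid j\cdot r\text{ is coverable}\}$.
\end{lemma}
\begin{proof}
A word of selections determines a derivation from $\sigma$, and its accepting runs correspond bijectively to the final nodes labelled $r$. Conversely, fix $w=g_1\cdots g_L$. Let $m_i(x)$ be the largest number of final nodes labelled $r$ in a derivation over $g_{i+1}\cdots g_L$ from $x$. Then $m_{i-1}(x)$ is the maximum of $\sum_y\beta(y)m_i(y)$ over the rules $x\to\beta$ of $g_i$. Picking a maximizing rule for each $i$ and $x$ gives a word of selections with $m_0(\sigma)$ accepting runs. Lemma~\ref{lem:tables} concludes.
\end{proof}

The alphabet of $\mathcal A_r$ may be exponential, but we need not build it. Whether one letter labels three given transitions depends only on a table and on at most three of its rules. So the graph on triples of states, with an edge when one letter labels all three moves, is computable in polynomial time, and so is the set of useful states. The criterion of Proposition~\ref{prop:ws} asks for a path from $(s,s,s')$ to $(s,s',s')$ in this graph. Hence \SBound\ is in P. Since $\mathcal A_r$ has at most $2n$ states, a bounded state holds at most $5^n(2n)^{2n}=(20n^2)^n$ processes.

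\subsection{Lower bound}

An action state is bounded exactly when it is not coverable, so P-hardness follows from Proposition~\ref{prop:known}(3). The next example shows that the bound must be exponential.

\begin{example}\label{ex:exp}
Take the states $\qin,\bot,x_0,\dots,x_k,y_0,\dots,y_{k-1}$, the transitions $(\qin,!!a,x_0)$ and $(x_0,?a,\bot)$, and for $0\le i<k$ the transitions
\begin{gather*}
(\qin,!!b_i,\qin),\quad(x_i,?b_i,y_i),\quad(y_i,?b_i,\bot),\\
(\qin,!!c_i,\qin),\quad(x_i,?c_i,x_{i+1}),\quad(y_i,?c_i,x_{i+1}),\quad(x_{i+1},?c_i,\bot).
\end{gather*}
Whenever processes enter $x_i$ or $y_i$, the previous occupants leave. By induction on $i$, these states hold at most $2^i$ processes. Broadcasting $w_i$, where $w_0=a$ and $w_{i+1}=w_ib_iw_ic_i$, puts exactly $2^i$ processes in $x_i$.
\end{example}

\begin{theorem}\label{thm:bound}
\SBound\ for Wait-Only protocols is P-complete. A bounded state holds at most $(20n^2)^n$ processes, and it can hold $2^{\Omega(n)}$ processes, even in a broadcast protocol.
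\end{theorem}

\section{\OCover\ for Wait-Only protocols is \pspace-complete}\label{sec:omega}

\subsection{Main ideas}

By Lemma~\ref{lem:tables}, only the entries of $C_f$ on waiting states matter. Let $\Omega\subseteq Q_W$ be the set of waiting states with entry $\omega$, and let $Y$ be the multiset of the finite entries on waiting states. Put $d=|\Omega|$ and $K=|Y|$. We may assume $K+d\ge1$. We must decide whether $Y+j\sum_{r\in\Omega}r$ is derivable for every $j$.

As in~\cite{GSS24}, we follow the ancestors of the $K$ processes of $Y$. For each $r\in\Omega$ we follow one more lineage, and we count the branches leaving it that can still reach $r$. These branches need not be stored. It is enough to know from which labels $r$ can be reached by the rest of the word.

\subsection{Abstract configurations}

An \emph{abstract configuration} is a pair $(M,(S_r)_{r\in\Omega})$. Here $S_r\subseteq V$, and $M$ is a multiset of at most $K+d$ \emph{tokens}. A token has a label in $V$ and \emph{carries} a subset of $\Omega$. Each $r\in\Omega$ is carried by exactly one token. An abstract configuration is \emph{initial} if $M$ is a single token labelled $\sigma$. It is \emph{final} if the labels of $M$ cover $Y$ and $S_r=\{r\}$ for all $r$.

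For a table $g$, there is an edge from $(M,(S_r))$ to $(M',(S'_r))$ if both conditions below hold.
\begin{itemize}
\item $M'$ is obtained by applying a rule of $g$ to each token of $M$, and distributing the elements carried by that token among its children.
\item For all $r\in\Omega$, we have $S_r=\{x\mid(x,y)\in\mu(g)\text{ for some }y\in S'_r\}$.
\end{itemize}
The edge may be given the \emph{mark} $r$ if the token carrying $r$ uses a rule $x\to y$ with one child, while $g$ also contains $x\to y+z$ for some $z\in S'_r$. Each edge of a path has at most one mark. A path from an initial to a final abstract configuration is \emph{$m$-marked} if it has at least $m$ marks $r$ for every $r\in\Omega$.

There are at most $N=(K+d+1)^n\,n^{2d}\,2^{nd}$ abstract configurations.

\subsection{Completeness and soundness}

\begin{lemma}\label{lem:complete}
If $C_f$ is coverable, there is an $N$-marked path.
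\end{lemma}
\begin{proof}
Let $j=K+d+dN$, and take a derivation of at least $Y+2^j\sum_{r\in\Omega}r$. By Lemma~\ref{lem:heavy}, for each $r\in\Omega$ we can choose a lineage with at least $j$ $r$-forks. Prune the derivation to these $d$ lineages and to the ancestors of $K$ final nodes that form $Y$. The pruned tree has at most $K+d$ leaves. So it has at most $K+d$ nodes per level, and fewer than $K+d$ nodes with two children.

Its levels form a path from an initial to a final abstract configuration. The element $r$ is carried along the lineage chosen for $r$, and $S_r$ is the set of labels from which $r$ can be derived over the rest of the word. On the lineage of $r$, at least $dN$ of the $r$-forks have lost their other child. The edge leaving each of these levels may be marked $r$. Treating the elements of $\Omega$ one after the other, we can give each of them $N$ edges not used before.
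\end{proof}

\begin{lemma}\label{lem:sound}
If there is an $N$-marked path, then $C_f$ is coverable.
\end{lemma}
\begin{proof}
Let $r\in\Omega$. Among the source of the first edge marked $r$ and the targets of the edges marked $r$, some abstract configuration occurs twice. So the path contains a cycle with a mark $r$. Repeating this cycle adds marks $r$ and removes no mark. Doing this for each $r$ in turn gives an $m$-marked path for every $m$.

The tokens of such a path form a derivation of at least $Y$. By backward induction, $S_r$ is at each level the set of labels from which $r$ can be derived over the rest of the word. At each edge marked $r$, replace the rule $x\to y$ by $x\to y+z$, and extend the new node $z$ by a path to a final node labelled $r$. This derives at least $Y+m\sum_{r\in\Omega}r$.
\end{proof}

\subsection{Upper and lower bounds}

At most $d$ tokens carry a nonempty set, and the others can be counted in binary. So an abstract configuration takes polynomial space. An edge is checked by guessing how many tokens use each rule. We guess a path edge by edge and count the marks up to $N$. Savitch's theorem turns this into a \pspace\ algorithm. Hardness is Proposition~\ref{prop:known}(4).

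\begin{theorem}\label{thm:omega}
\OCover\ for Wait-Only (broadcast) protocols is \pspace-complete.
\end{theorem}

\section{The coverability set of a Wait-Only protocol is computable}\label{sec:set}

\subsection{Upper bound on the threshold}

A threshold must work for all the other entries of a configuration at once. We therefore need a way to pump that preserves a whole derivation, however large it is. We use the following result, with $\rho=(2n\cdot2^{4n^2})^{(n^2+n+2)/2}=2^{O(n^4)}$.

\begin{proposition}[Jecker~{\cite[Theorems 1 and 2]{J21}}]\label{prop:jecker}
Every sequence of $\rho$ Boolean matrices of a common dimension at most $n$ contains $2n$ consecutive nonempty factors whose products are all equal to the same idempotent matrix.
\end{proposition}

\begin{lemma}\label{lem:pump}
If a derivation of $\sigma\Rightarrow_wY$ has a lineage with $\rho$ $r$-forks, then for every $j$ there is a word $w_j$ with $\sigma\Rightarrow_{w_j}Y+j\cdot r$.
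\end{lemma}
\begin{proof}
Prune the derivation to the ancestors of its final nodes, and call the given lineage the \emph{spine}. Cut $w$ into $\rho$ segments, each containing the step that leaves an $r$-fork of the spine. By Proposition~\ref{prop:jecker},
\[w=w'\,U\,w'',\qquad U=u_1\cdots u_{2n},\qquad\mu(u_1)=\dots=\mu(u_{2n})=e=e^2,\]
where each \emph{block} $u_i$ is a nonempty product of segments. Every nonempty product of blocks has matrix $e$. For $0\le i\le2n$, \emph{boundary} $i$ is the level reached after $w'u_1\cdots u_i$. A node on a boundary is \emph{looping} if its label $y$ satisfies $(y,y)\in e$. Since $|V|\le n$, every lineage repeats a label on any $n+1$ consecutive boundaries, and so has a looping node on one of them.

\emph{The pump.} The spine has the same label $x$ at two boundaries $a<b\le n$. Let $\xi$ be its node at boundary $a$, and let $v=u_{a+1}\cdots u_b$. Between these boundaries the spine has an $r$-fork. Follow the other child of this fork towards a final node labelled $r$, and let $z$ be the label met at boundary $b$. By pruning, and since $b<2n$,
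\begin{equation}\label{eq:pump}
x\Rightarrow_vx+z\qquad\text{and}\qquad(z,r)\in e\,\mu(w'').
\end{equation}

\emph{The cut.} Let $F$ consist of $\xi$ and, for each final node that does not descend from $\xi$, of its first looping ancestor on a boundary $i\ge n$. Because $a<n$, no node of $F$ is a proper ancestor of another. So every final node has exactly one ancestor in $F$. All nodes of $F$ are looping.

\emph{The new derivation.} Let $w_j=w'\,U\,v^j\,U\,w''$. For every $i$,
\[w_j=(w'u_1\cdots u_i)\cdot(u_{i+1}\cdots u_{2n}\,v^j\,u_1\cdots u_i)\cdot(u_{i+1}\cdots u_{2n}w''),\]
and the middle factor has matrix $e$. Keep the part of the tree above $F$. Replace each node of $F$, say with label $y$ on boundary $i$, by a path from $y$ to $y$ over the middle factor. Attach the former subtree of the node at the end of this path. The result is a derivation of $Y$ over $w_j$.

For $\xi$ we choose the path more carefully. It goes from $x$ to $x$ over $u_{a+1}\cdots u_{2n}$, then applies $x\Rightarrow_vx+z$ a total of $j$ times, and then goes from $x$ to $x$ over $u_1\cdots u_a$. After each of the $j$ new nodes $z$, the rest of the word has the form $v^kUw''$, with matrix $e\,\mu(w'')$. By~\eqref{eq:pump}, each of them extends to a new final node labelled $r$.
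\end{proof}

By Lemmas~\ref{lem:tables}, \ref{lem:heavy} and~\ref{lem:pump}, $2^\rho$ is a threshold. (If $r$ is an action state, Lemma~\ref{lem:tables} alone suffices.) In a broadcast protocol, only nodes labelled $\sigma$ have two children, so all $r$-forks lie on one lineage. A derivation with $m\ge1$ final nodes labelled $r$ has exactly $m-1$ $r$-forks. Hence $\rho+1$ is a threshold of a broadcast protocol.

\subsection{Lower bound on the threshold}

Example~\ref{ex:exp} gives an exponential lower bound for broadcast protocols. With rendez-vous, we can double a population at every increment of a binary counter.

\begin{example}\label{ex:dexp}
Take the states $\qin,\bot,x,y$, and $w_i,0_i,1_i$ for $1\le i\le k$. There are three groups of transitions.
\begin{itemize}
\item \emph{Start.} We have $(\qin,!!\tau,w_i)$, $(w_i,?\go,0_i)$ and $(\qin,!!\go,x)$. Each of $x,y,0_i,1_i$ moves to $\bot$ on receiving $\go$.
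\item \emph{Increment.} We have $(\qin,!!c_i,\qin)$. On receiving $c_i$, the state $0_i$ moves to $1_i$, the state $1_i$ moves to $\bot$, and $x$ moves to $y$. For $j<i$, the state $1_j$ moves to $0_j$ and $0_j$ moves to $\bot$.
\item \emph{Doubling.} We have $(\qin,!d,x)$, $(y,?d,x)$ and $(x,?d,\bot)$.
\end{itemize}
We claim that $1_1+\dots+1_k+m\cdot x$ is coverable if and only if $m\le2^{2^k-1}$.

Consider $k$ processes that end in $1_1,\dots,1_k$. They entered $0_1,\dots,0_k$ at the last broadcast of $\go$. They all survive a broadcast of $c_i$ only if it increments the binary number that they encode. So exactly $2^k-1$ messages $c_i$ follow the last $\go$. The quantity $\Phi=C(x)+2C(y)$ equals $1$ just after that $\go$. A message $c_i$ does not decrease $\Phi$ and at most doubles it. Since $\Phi\ge1$, a message $d$ is always received, and it leaves $\Phi$ unchanged. Thus $m\le2^{2^k-1}$. Equality is reached if, after each increment, every process in $y$ receives a $d$.
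\end{example}

\begin{theorem}\label{thm:threshold}
Every Wait-Only protocol has a threshold in $2^{2^{O(n^4)}}$, and some require $2^{2^{\Omega(n)}}$. Every Wait-Only broadcast protocol has a threshold in $2^{O(n^4)}$, and some require $2^{\Omega(n)}$.
\end{theorem}

Let $\theta$ be the threshold found above. Applying its definition to one state after another, we see that a configuration is coverable if and only if it lies below a coverable $\omega$-configuration with entries in $\{0,\dots,\theta-1,\omega\}$. We can enumerate these candidates and test each one by Theorem~\ref{thm:omega}.

\begin{corollary}
One can compute a finite set of $\omega$-configurations whose downward closure is the set of coverable configurations. This takes exponential working space in general, and polynomial working space for broadcast protocols.
\end{corollary}

\subsection{The cut-off}

\begin{theorem}\label{thm:cutoff}
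A coverable configuration of size $K\ge1$ has cut-off at most $K^2\cdot2^{O(n^2)}$, and at most $K\cdot2^{O(n^2)}$ in a broadcast protocol. There is a protocol with four states in which, for every $K$, some coverable configuration of size $K$ has cut-off at least $K(K-1)/2$.
\end{theorem}
\begin{proof}
Let $C$ be coverable with $|C|=K$. If $C_W=0$, apply Proposition~\ref{prop:known}(2). Otherwise prune a derivation to the final nodes that form $C_W$. Each level then has at most $K$ nodes, and fewer than $K$ levels contain a node with two children. The steps leaving these levels separate the word into at most $K$ factors, over which the derivation consists of disjoint paths. Replace each such factor by a shortest word with the same matrix, which has length less than $2^{n^2}$. The whole word now has length at most $K2^{n^2}$, and Lemma~\ref{lem:tables} gives both upper bounds.

For the lower bound, take the transitions
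\[(\qin,!!a,p),\quad(\qin,!b,\bot),\quad(p,?b,p'),\quad(p',?a,p),\quad(p,?a,\bot).\]
With $j$ processes in $p$, sending $b$ a total of $j$ times and then broadcasting $a$ gives $j+1$ processes in $p$. So $K\cdot p$ is coverable. Any $K$ processes in $p$ left $\qin$ by distinct broadcasts of $a$. The $j$-th most recent of them has survived at least $j-1$ later broadcasts, so it has received at least $j-1$ messages $b$. Each $b$ has at most one receiver and puts its sender in $\bot$. Hence $\bot$ holds at least $K(K-1)/2$ processes.
\end{proof}

\section{\RCover\ for Wait-Only broadcast protocols is \pspace-complete}\label{sec:rep-br}

Hardness is proved in~\cite{GSS25}, so we only need the upper bound. We show that it is unnecessary to count the waiting processes, and even to check that the counts of action states stay nonnegative. A single balance equation is enough.

\subsection{Schedules}

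Fix a broadcast protocol and a sending transition $t$. For a message $a$, let $\lambda(a)$ be the relation on $Q$ that contains $(p,p')$ if $(p,?a,p')\in T$, or if $p=p'\notin W_a$. Extend $\lambda$ to words by composition. It describes how a process that does not send can move. In particular, it fixes every action state.

\begin{definition}
A \emph{schedule} is a sequence $(t_1,d_1)\cdots(t_L,d_L)$ with $t_i=(q_i,!!a_i,q'_i)\in T$ and $d_i\in Q_A$, in which some $t_i$ is $t$, and which satisfies the following conditions for $E=\lambda(a_1\cdots a_L)$:
\begin{enumerate}
\item[(S1)] $(q'_i,d_i)\in\lambda(a_{i+1}\cdots a_L)\,E$ for all $i$;
\item[(S2)] $\sum_id_i=\sum_iq_i$ as multisets.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:schedule}
The transition $t$ is repeatedly coverable if and only if a schedule exists.
\end{lemma}
\begin{proof}
Take an execution that fires $t$ infinitely often, and give names to its processes. There are two positions, with a firing of $t$ between them, at which every process has the same state. Let $t_1,\dots,t_L$ be fired between them, and repeat this factor forever. The sender of step $i\le L$ sends next at some step $i'$ with $i<i'\le i+L$. Let $d_i$ be its state just before step $i'$. Then $(q'_i,d_i)\in\lambda(a_{i+1}\cdots a_{i'-1})$, with indices modulo $L$. Since $\lambda$ fixes $d_i$, this path extends to step $2L$, which gives (S1). The map $i\mapsto i'$ is a permutation modulo $L$, and $d_i=q_{i'}$. This gives (S2).

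Conversely, take a schedule. The configuration $2\sum_iq_i$ is coverable by Proposition~\ref{prop:known}(2). Split it into two teams, each equal to $\sum_iq_i$. We fire $t_1\cdots t_L$ forever. One team sends in the odd periods and the other in the even periods. Suppose that a team occupies $\sum_iq_i$ at the start of its period. Its $i$-th member stays in the action state $q_i$ until it fires $t_i$. It then follows the path given by (S1) for the rest of this period and during the next. The team then occupies $\sum_id_i=\sum_iq_i$, and it is ready for its next period. Lemma~\ref{lem:mono} concludes.
\end{proof}

\subsection{Upper bound}

We use Papadimitriou's bound~\cite{P81}. Consider a system of $n$ linear equations in $h$ unknowns whose coefficients and constants are integers of absolute value at most $\alpha$. If it has a solution in $\nat^h$, then it has one with entries at most $h(n\alpha)^{2n+1}$.

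\begin{lemma}\label{lem:short}
If a schedule exists, then there is one of length $2^{O(n^3)}$.
\end{lemma}
\begin{proof}
Fix the relation $E$ of a schedule. Define a graph whose nodes are the pairs $(A,b)$, where $A$ is a relation on $Q$ and $b\in\{0,1\}$. It has $N=2^{n^2+1}$ nodes. Let $t'=(q,!!a,q')\in T$ and $d\in Q_A$ satisfy $(q',d)\in AE$. Then there is an edge labelled $(t',d)$, of weight $d-q\in\mathbb Z^Q$, from $(A,b)$ to $(\lambda(a)A,b')$. Here $b'=1$ if $t'=t$, and $b'=b$ otherwise. Read from right to left, the schedules with relation $E$ are exactly the labels of the paths of total weight $0$ from $(\mathrm{Id},0)$ to $(E,1)$.

Cut such a path at the first visit of each node, and remove simple cycles from each piece until none is left. The remaining path $\pi$ has length at most $N^2$ and visits the same nodes. Any removed cycle can therefore be inserted into $\pi$ any number of times. The removed cycles have weights in $[-N,N]^Q$, so they have $h\le(2N+1)^n$ distinct weights. Some combination of these weights with coefficients in $\nat$ cancels the weight of $\pi$. By Papadimitriou's bound, we may take the coefficients to be at most $h(nN^2)^{2n+1}$. Inserting the cycles accordingly gives a path of weight $0$ and of length at most $N^2+Nh^2(nN^2)^{2n+1}=2^{O(n^3)}$.
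\end{proof}

The algorithm guesses $E$, and then guesses such a path edge by edge. It stores the current node, the length, and the accumulated weight, all in $O(n^4)$ bits. By Savitch's theorem we obtain the following result.

\begin{theorem}\label{thm:rep-br}
\RCover\ for Wait-Only broadcast protocols is \pspace-complete.
\end{theorem}

\section{\RCover\ for Wait-Only rendez-vous protocols is NP-complete}\label{sec:rep-rdv}

\subsection{Certificates}

Fix a rendez-vous protocol and a sending transition $t$. A \emph{wait} begins when a process takes a transition into a waiting state, and it ends at the next reception of that process. In a rendez-vous step, the wait that ends is the \emph{parent} of the at most two waits that begin. Waits with finitely many descendants can be resolved at once. Only the others can obstruct a lost step.

To record this distinction, take two copies of each waiting state, one \emph{transient} and one \emph{persistent}. A \emph{move} is a transition $(q,!a,q')$, possibly paired with a reception $(p,?a,p')$, in which each waiting state among $p,p',q'$ is replaced by one of its copies. It \emph{consumes} $q$ and $p$, and it \emph{creates} $q'$ and $p'$. Its \emph{effect} is what it creates minus what it consumes. We allow three kinds of moves.
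\begin{itemize}
\item A \emph{lost move} has no reception and creates no persistent copy.
\item A \emph{transient move} consumes a transient copy and creates no persistent copy.
\item A \emph{persistent move} consumes a persistent copy and creates exactly one.
\end{itemize}
There are polynomially many moves. Lost moves and persistent moves are called \emph{root moves}. Each of them creates at most one transient copy.

For a set $Z$ of moves, let $H_Z$ be the directed multigraph with one edge for each persistent move of $Z$, from the persistent state it consumes to the one it creates. Its vertices are the endpoints of these edges, and its \emph{components} are its weakly connected components.

\begin{definition}
A \emph{certificate} consists of a set $Z$ of moves, one of which fires $t$, and a set $X\subseteq Q_W$, such that:
\begin{enumerate}
\item[(C1)] some combination of all the moves of $Z$ with positive integer coefficients has effect $0$;
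\item[(C2)] every transient copy consumed in $Z$ can be reached, along transient moves of $Z$, from a transient copy created by a root move of $Z$;
\item[(C3)] $X$ consists of one state from each component of $H_Z$, and is coverable as a configuration;
\item[(C4)] for every lost move of $Z$, with message $a$, each component of $H_Z$ has a state outside $W_a$.
\end{enumerate}
\end{definition}

\subsection{Upper bound}

\begin{lemma}
If $t$ is repeatedly coverable, there is a certificate.
\end{lemma}
\begin{proof}
Take an execution that fires $t$ infinitely often. Pass to a suffix in which the processes that eventually wait forever no longer move, and delete these processes. What remains is an execution through coverable configurations in which every wait ends.

Call a wait persistent if it has infinitely many descendants, and transient otherwise. The children of a transient wait are transient, and a persistent wait has a persistent child. So the number of ongoing persistent waits never decreases. It is bounded by the number of processes, hence eventually constant. From then on, each step is a move of one of the three kinds.

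Some configuration $D$, with its waits so classified, occurs infinitely often. Choose two of its occurrences such that $t$ is fired between them, and such that all transient waits of the first occurrence, and all their descendants, end before the second. Let $Z$ be the set of moves used in between. Then (C1) holds.

A transient wait that ends in this factor descends, along transient moves of the factor, from a root move of the factor or from a transient wait of the first occurrence of $D$. In the latter case, the state of that ancestor also holds a transient wait at the second occurrence. That wait descends from a root move of the factor. This proves (C2).

The number of persistent waits in each component of $H_Z$ is constant along the factor, and it is positive because the component has an edge. Choosing one occupied state of $D$ in each component gives (C3). At a lost step with message $a$, no process is in $W_a$. This gives (C4).
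\end{proof}

For the converse we use a theorem of Esparza~\cite{E97} on Petri nets in which every transition consumes exactly one token. Let $M$ be a marking, and let $y$ be a multiset of transitions whose total effect, added to $M$, is nonnegative. Suppose that every place adjacent to a transition of $y$ can be reached from a place marked in $M$ along transitions of $y$. Then $y$ can be ordered into a firing sequence from $M$.

\begin{lemma}
If there is a certificate, then $t$ is repeatedly coverable.
\end{lemma}
\begin{proof}
Let $y$ be the multiset of moves given by (C1). Let $\ell\ge1$ be at least the number of lost moves in $Z$. We arrange the moves of $\ell y$ into a cycle.

Consider the net whose places are the transient copies and whose transitions are the transient moves. Let $M$ be the multiset of transient copies created by the root moves of $\ell y$. By (C1), (C2) and Esparza's theorem, the transient moves of $\ell y$ form a firing sequence from $M$ to $0$. Since each move consumes one token, this sequence splits into one sequence per token of $M$, leading from that token alone to $0$. We attach each of these sequences to the occurrence of the root move that creates its token. To \emph{perform} an occurrence of a root move means to fire it and then to fire its attached sequence, if it has one. No transient wait is left afterwards.

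By (C1), the multigraph $H_Z$ with multiplicities $y$ has equal in-degree and out-degree at each vertex. So each component has an Euler circuit from its state in $X$.

Start from the configuration $C$ consisting of $X$ and of $\ell|y|$ processes in each action state, so that senders never run out. It is coverable by (C3) and Lemma~\ref{lem:tables}. We proceed in $\ell$ rounds. In each round we perform the moves of every Euler circuit once. Assign each lost move of $Z$ to a round of its own. In the round of a lost move with message $a$, first advance along each circuit to a state outside $W_a$, which exists by (C4). Now $W_a$ is unoccupied. Perform all occurrences of this lost move in $\ell y$, one after the other, and then complete the circuits.

Every step is legal. Each rendez-vous step has its receiver, and $W_a$ is unoccupied at each lost step with message $a$. The total effect is $0$, so we return to $C$, having fired $t$. Lemma~\ref{lem:mono} concludes.
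\end{proof}

A certificate has polynomial size. Condition (C1) is checked by linear programming, since the equations are homogeneous. Condition (C3) is checked by Proposition~\ref{prop:known}(4), and the other two are graph properties. So the problem is in NP.

\subsection{Lower bound}

We reduce from the satisfiability of a conjunction of clauses $K_1,\dots,K_m$. The states are $\qin=s_0,s_1,\dots,s_m$, the sink $\bot$, and the literals. Let $t=(s_m,!\tau,s_0)$. For each $j$ and each literal $l\in K_j$, with negation $\bar l$, add the transitions
\[(s_{j-1},!(j,l),l),\qquad(l,?(j,l),s_j),\qquad(\bar l,?(j,l),\bot).\]
The message $(j,l)$ is lost only when $l$ and $\bar l$ are both unoccupied. So $l$ and $\bar l$ together hold at most one process, and once they hold one they always do.

Suppose that the formula is satisfiable, and choose a true literal $l_j$ in each clause. Use $m+1$ processes, and fire only $t$ and the transitions that send some $(j,l_j)$. No process enters $\bot$, and at most $m$ are in literal states, so a step is always possible. Apart from at most $m$ steps, each step either fires $t$ or increases $\sum_jj\cdot C(s_j)$. Hence $t$ is fired infinitely often.

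Conversely, suppose that $t$ is fired infinitely often. Eventually no process enters $\bot$ and no message $(j,l)$ is lost. From then on the set of occupied literals is fixed and consistent, and $(j,l)$ is sent only if $l$ is occupied. For $j\ge1$, the count of $s_j$ grows only when some $(j,l)$ is sent, and this lowers the count of $s_{j-1}$. By downward induction on $j$, some $(j,l)$ is sent infinitely often for every $j$. So every clause contains an occupied literal.

\begin{theorem}\label{thm:rep-rdv}
\RCover\ for Wait-Only rendez-vous protocols is NP-complete.
\end{theorem}

\section{\RCover\ for Wait-Only protocols is undecidable}\label{sec:rep-undec}

\subsection{Main ideas}

We reduce from Hilbert's tenth problem. It is undecidable whether a nonzero polynomial $D\in\mathbb Z[x_1,\dots,x_k]$ has a root in $\nat^k$~\cite{M93}.

An infinite execution eventually stops losing processes to $\bot$. We use this to force every waiting process to be replaced by a prescribed multiset of processes between two broadcasts. The network can then evaluate polynomials, by the classical encoding of polynomials as products of nonnegative matrices~\cite{SS78}. It cannot compare two values after each evaluation. It can, however, accumulate their differences, and the sum must stay bounded. Each difference will be a square $D(x)^2$, so one of them must vanish.

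\subsection{The protocol}

Let $\mathcal M$ be the set of monomials of degree at most $\deg D^2$, and let $\mathbf 1$ be the constant monomial. For $x\in\nat^k$, let $M(x)$ be the multiset over $\mathcal M$ with $\nu(x)$ copies of each $\nu$. In particular $M(0)=\mathbf 1$. Let $e_i$ be the $i$-th unit vector. The binomial formula gives $c_i(\nu',\nu)\in\nat$ with $\nu'(x+e_i)=\sum_\nu c_i(\nu',\nu)\,\nu(x)$. Write $D^2=\sum_\nu(\alpha_\nu-\beta_\nu)\nu$ with $\alpha_\nu,\beta_\nu\in\nat$. With two new symbols $A$ and $B$, define the multisets
\[\varphi_i(\nu)=\sum_{\nu'\in\mathcal M}c_i(\nu',\nu)\cdot\nu'\quad(1\le i\le k),\qquad\varphi_\#(\nu)=\alpha_\nu\cdot A+\beta_\nu\cdot B,\]
and extend these maps additively. Then
\begin{equation}\label{eq:poly}
\varphi_i(M(x))=M(x+e_i)\qquad\text{and}\qquad\varphi_\#(M(x))(A)-\varphi_\#(M(x))(B)=D(x)^2.
\end{equation}

Let $\Delta=\{1,\dots,k,\#\}$ be the set of broadcast messages. The states are $\qin,\bot,A,B$, a \emph{guard} state $G$, the monomials, and the chain states introduced below. The transitions are as follows.
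\begin{itemize}
\item \emph{Broadcasts.} We have $(\qin,!!i,\qin)$ for $1\le i\le k$, the target transition $t=(\qin,!!\#,G)$, and $(G,?\#,\mathbf 1)$.
\item \emph{Chains.} For $\delta\in\Delta$ and $\nu\in\mathcal M$, write $\varphi_\delta(\nu)=z_1+\dots+z_s$. Add \emph{chain states} $c_1,\dots,c_s$ and messages $m_1,\dots,m_s$, all specific to $(\delta,\nu)$, and let $c_{s+1}=\qin$. Add $(\nu,?\delta,c_1)$. For $1\le j\le s$ and $\delta'\in\Delta$, add
\[(\qin,!m_j,z_j),\qquad(c_j,?m_j,c_{j+1}),\qquad(G,?m_j,\bot),\qquad(c_j,?\delta',\bot).\]
\item \emph{Release.} We have $(B,!f,\qin)$ and $(A,?f,\qin)$.
\end{itemize}
Only $\qin$ and $B$ send, and they do not receive. So the protocol is Wait-Only.

\subsection{Correctness}

\begin{lemma}
If $D$ has a root in $\nat^k$, then $t$ is repeatedly coverable.
\end{lemma}
\begin{proof}
Let $D(x)=0$. After two broadcasts of $\#$, there is one process in $G$, one in $\mathbf 1$, and all others are in $\qin$. Broadcast each $i$ exactly $x_i$ times, and then broadcast $\#$. After each broadcast, lead every process in a chain state to the end of its chain. By~\eqref{eq:poly}, the monomial states hold $M(x)$ just before $\#$. Afterwards they hold $\mathbf 1$, and $A$ and $B$ hold equally many processes. Let each process in $B$ send $f$. This empties $A$ and $B$, and we are back in the configuration reached after the first two broadcasts. The cycle is finite and fires $t$, so it can be repeated forever if there are enough processes.
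\end{proof}

\begin{lemma}
If $t$ is repeatedly coverable, then $D$ has a root in $\nat^k$.
\end{lemma}
\begin{proof}
Take an execution that fires $t$ infinitely often. Consider a suffix that starts just after a broadcast of $\#$ and in which no process enters $\bot$. Each $\#$ moves the occupant of $G$ to $\mathbf 1$ and puts the sender in $G$. So $G$ holds exactly one process throughout the suffix.

It follows that no chain message $m_j$ is lost. The guard does not receive it, so a process in the matching state $c_j$ does. Moreover, the chain states are unoccupied just before each broadcast. Hence, between a broadcast of $\delta$ and the next broadcast, each process that was in a monomial state $\nu$ traverses its whole chain. The senders that it meets add exactly $\varphi_\delta(\nu)$ to the configuration. No other process enters $A$, $B$ or a monomial state, except for the guard when it receives $\#$.

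By~\eqref{eq:poly} and induction, the following holds after the first $\#$ of the suffix. Just before each broadcast, the monomial states hold $M(x)$, where $x_i$ is the number of broadcasts of $i$ since the last $\#$. If the broadcast is $\#$, the chains that it starts add $D(x)^2$ to $C(A)-C(B)$. The only other steps that affect $A$ or $B$ are the sendings of $f$. Each of them removes one process from $B$ and at most one from $A$, so it does not decrease $C(A)-C(B)$.

If $D$ had no root, $C(A)-C(B)$ would increase by at least $1$ from just before each of these broadcasts of $\#$ to just before the next. This is impossible with finitely many processes.
\end{proof}

\begin{theorem}\label{thm:rep-undec}
\RCover\ for Wait-Only protocols is undecidable.
\end{theorem}

\section{Conclusion}

Allowing $\omega$ in the target does not raise the complexity of coverability for Wait-Only protocols, and the set of coverable configurations is computable. Broadcasts and rendez-vous together let a network multiply its waiting processes in synchronized rounds. For safety, this raises the threshold by one exponential and makes the cut-off quadratic. For liveness, it turns an NP-complete and a \pspace-complete problem into an undecidable one.

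The complexity classifications are exact, but some numerical bounds are not. The exponent in Theorem~\ref{thm:threshold} lies between $\Omega(n)$ and $O(n^4)$. The largest population of a bounded state lies between $2^{\Omega(n)}$ and $2^{O(n\log n)}$. We have also not determined the best dependence of the cut-off on $n$.

\end{document}
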